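\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation*}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
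\newcommand{\h}{\mathcal{H}}
\newcommand{\hpi}{\mathcal{H}_\pi}
\newcommand{\sha}{S_{\mathcal{H}}(\mathcal{A})}
\newcommand{\copa}{\pi(\mathcal{A})'}
\newcommand{\cst}{C^*}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\tV}{\widetilde{\mathcal{V}}}
\newcommand{\hs}[1]{[\![#1]\!]}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{$C^\ast$-extreme maps and Hardy algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be any unital $C^*$-algebra and $\h$ a separable Hilbert space. We characterize the $C^*$-extreme unital completely positive maps from $\A$ to $\B(\h)$ whose Stinespring representation has bounded multiplicity. They are exactly the compressions of that representation to invariant subspaces of maximal subdiagonal algebras in its commutant. Earlier structure theorems concern direct sums of pure maps. The present one allows continuous spectrum, and covers all positive operator valued measures of bounded rank. In particular, every irreducible multiplicity-free $C^*$-extreme map is a Toeplitz map over a weak$^*$ Dirichlet algebra. The main step is a converse to the factorization theorems of Szeg\H{o} and Arveson in which no multiplicative state or expectation is assumed. We construct one by means of an Adamyan--Arov--Krein type theorem for algebras with factorization.
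\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In $\cst$-convexity, introduced by Loebl and Paulsen \cite{LoPa}, the coefficients of a convex combination are operators. Farenick and Morenz \cite{FaMo} applied this idea to the set $\sha$ of unital completely positive (UCP) maps from a unital $\cst$-algebra $\A$ to $\B(\h)$. The basic problem since then has been to describe the $\cst$-extreme points of $\sha$.

For finite dimensional $\h$ the problem was solved in \cite{FaMo,FaZh}: the $\cst$-extreme points are certain nested direct sums of pure maps. Bhat and Kumar \cite{BhKu} decided which direct sums of pure maps are $\cst$-extreme in infinite dimensions. They also attached to each $\cst$-extreme map an algebra with factorization in the commutant of its Stinespring representation. Jia and Ji \cite{JiaJi}, answering a question from \cite{BhKu2}, recently proved that a weakly closed algebra with factorization in a type $I$ factor is a nest algebra. Together with \cite{BhKu}, this determines the normal $\cst$-extreme maps on type $I$ factors. For commutative $\A$, conditions forcing a $\cst$-extreme map to be multiplicative appear in \cite{Gr,BaBhKu}; see also \cite{GiMoRu} for maps into finite von Neumann algebras.

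There is a second kind of $\cst$-extreme map, which has no pure summand. The first example was the Toeplitz map $f\mapsto T_f$ on $C(\T)$ \cite{FaMo}, and further examples were built in \cite{BhKu} from noncommutative Hardy spaces. As far as we know, no structure theorem for maps of this kind was available, even for $\A=C(\T)$ and a Stinespring representation of multiplicity one.

We show that, in bounded multiplicity, Hardy algebras account for everything. Let $\phi=V^*\pi(\cdot)V$ be in minimal Stinespring form, and suppose that $\copa$ is a finite direct sum of matrix algebras over abelian von Neumann algebras. Our main result (Theorem \ref{thm:main}) says that \emph{$\phi$ is $\cst$-extreme if and only if the range of $V$ is invariant under a maximal subdiagonal algebra of $\copa$}. No assumption is made on $\A$. Finite nests give the maps of \cite{FaZh}, and $H^\infty(\T)$ gives the Toeplitz map. In the irreducible multiplicity-free case the algebras that occur are the weak$^*$ Dirichlet algebras of classical function theory.

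Section \ref{sec:general} collects the known results that we use and proves that the condition is sufficient. Necessity is a statement about operator algebras: a weak$^*$ closed algebra with factorization in such a von Neumann algebra is maximal subdiagonal (Theorem \ref{thm:subdiagonal}). In finite dimensions this is due to Juschenko \cite{Ju}; see also \cite{PaRa,BhKu2}. In the theory of Hoffman and Rossi \cite{HoRo}, Srinivasan and Wang \cite{SrWa}, Arveson \cite{Ar67}, and Blecher and Labuschagne \cite{BlLa}, factorization is characterized when a multiplicative normal state or expectation is \emph{given}. A $\cst$-extreme map comes with no such object, and our task is to construct it. It need not be unique, and it need not preserve any trace (Example \ref{ex:nontracial}).

The construction has two parts. In Section \ref{sec:continuity} we show that the factors of a positive operator depend continuously on it. The proof is a category argument in the spirit of Effros' open mapping theorem \cite{Ef}. A theorem of Maurey \cite{Ma} then provides cut-off functions like those of Havin \cite{Ha}, and these lead to a gap between the first few singular values of a certain Hankel form and the rest. In Section \ref{sec:aak} we prove a version of the Adamyan--Arov--Krein theorem \cite{AAK} that turns such a gap into a finite dimensional representation. We use weighted Hankel forms as in the work of Cotlar and Sadosky \cite{CoSa}. There is no shift operator in our setting, and factorization has to take its place. The representations are assembled into an expectation in Section \ref{sec:subdiagonal}. Section \ref{sec:examples} contains the classification and some consequences. We do not settle the case of unbounded multiplicity, where the statement has to change (Example \ref{ex:infinite}).

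Our conventions are as follows. The space $\h$ is separable, inner products are linear in the second variable, and $[\,\cdot\,]$ denotes closed linear span. Algebras are unital. For an algebra $\M$ of operators, $\M^*$ is the set of adjoints and $\M^{-1}$ is the group of elements invertible in $\M$. We write $S^{-*}$ for $(S^{-1})^*$, and $\Ex$ for the average over independent random signs $\epsilon_j$.

\section{$C^*$-extreme maps and factorization}\label{sec:general}

A map $\phi\in\sha$ is \emph{$\cst$-extreme} if, in every finite sum $\phi=\sum_iT_i^*\phi_i(\cdot)T_i$ with $\phi_i\in\sha$, $T_i$ invertible and $\sum_iT_i^*T_i=1$, each $\phi_i$ is unitarily equivalent to $\phi$. A subalgebra $\M$ of a $\cst$-algebra $\N$ has \emph{factorization} if every positive invertible element of $\N$ is $S^*S$ for some $S\in\M^{-1}$. Taking inverses shows that it is then also of the form $SS^*$.

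\begin{notation*}
Given $\phi\in\sha$, its minimal Stinespring triple is $(\pi,V,\hpi)$, and
\[
\M_\phi=\{T\in\copa;\ TV\h\subseteq V\h\}.
\]
\end{notation*}

The algebra $\M_\phi$ is weak$^*$ closed. By \cite[Theorem 1.3.1]{Ar69}, the map $T\mapsto V^*TV$ is a $*$-isomorphism of $\M_\phi\cap\M_\phi^*$ onto $\phi(\A)'$. The following criterion rests on the work of Farenick and Zhou \cite{FaZh}.

\begin{theorem}[Section 2 of \cite{BhKu}]\label{thm:criterion}
A map $\phi\in\sha$ is $\cst$-extreme if and only if every positive $D\in\copa$ with $V^*DV$ invertible equals $S^*S$ for some $S\in\M_\phi$ with $V^*SV$ invertible. In this case $\M_\phi$ has factorization in $\copa$.
\end{theorem}

\begin{definition}[\cite{Ar67}]
A weak$^*$ closed subalgebra $\M$ of a von Neumann algebra $\N$ is \emph{subdiagonal} if $\M+\M^*$ is weak$^*$ dense in $\N$ and there is a faithful normal conditional expectation $\Phi$ of $\N$ onto $\M\cap\M^*$ that is multiplicative on $\M$. It is \emph{maximal subdiagonal} if no larger algebra is subdiagonal with respect to $\Phi$.
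\end{definition}

Ji and Saito \cite{JiSa} proved that if $\M$ is maximal subdiagonal in a $\sigma$-finite algebra $\N$ and $T\in\N$ is invertible, then $W^*T$ and $T^{-1}W$ lie in $\M$ for some isometry $W\in\N$. Isometries in a finite von Neumann algebra are unitary. This gives the next result, which goes back to Arveson \cite{Ar67} when $\Phi$ preserves a trace.

\begin{theorem}[\cite{JiSa}]\label{thm:jisaito}
A maximal subdiagonal algebra in a finite, $\sigma$-finite von Neumann algebra has factorization.
\end{theorem}

Note that $\copa$ is always $\sigma$-finite, since the separable space $V\h$ is separating for it. The following proposition extends the last result of \cite{BhKu}, which treats the subspace generated by a trace vector.

\begin{proposition}\label{prop:sufficient}
Suppose that $\copa$ is finite and that $V\h$ is invariant under a subalgebra $\M$ with factorization in $\copa$. Then $\phi$ is $\cst$-extreme, and $\copa$ has separable predual.
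\end{proposition}

\begin{proof}
Let $D\in\copa$ be self-adjoint with $V^*DV\geq0$. We claim that $D\geq0$. Fix a faithful normal tracial state $\tau$ and a dense sequence $(h_i)$ in the unit ball of $\h$. The functional $\sum_i2^{-i}\langle Vh_i,\cdot\,Vh_i\rangle$ is faithful and normal, so it equals $\tau(\rho\,\cdot)$ for a positive $\rho\in L^1(\tau)$ with full support. Invariance of $V\h$ gives $\tau(Da\rho a^*)\geq0$ for all $a\in\M$.

Put $r_k=\min(\rho,k)+1/k$, and choose $b_k\in\M$ with $b_k^*b_k=r_k^{-1}$. Then $b_kr_k^{1/2}$ is unitary, so by dominated convergence
\[
\|b_k\rho b_k^*-1\|_1=\|\rho r_k^{-1}-1\|_1\longrightarrow0.
\]
Taking $a=cb_k$ we get $\tau(Dcc^*)\geq0$ for all $c\in\M$. Every positive invertible element has the form $cc^*$, and the claim follows.

In particular $D\mapsto V^*DV$ is injective on $\copa$. So the functionals $\langle Vh_i,\cdot\,Vh_j\rangle$ span a dense subspace of the predual. If $D\geq0$ and $V^*DV\geq\beta>0$, the claim gives $D\geq\beta$. Hence $D=S^*S$ with $S\in\M^{-1}$, and Theorem \ref{thm:criterion} applies.
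\end{proof}

\begin{definition}
A von Neumann algebra $\N$ has \emph{degree at most $n$} if $\N\cong\bigoplus_{r=1}^nM_r(\Z_r)$, where each $\Z_r$ is an abelian von Neumann algebra or zero. A UCP map has \emph{bounded multiplicity} if $\copa$ has degree at most $n$ for some $n$. It is \emph{multiplicity-free} if one can take $n=1$.
\end{definition}

Von Neumann subalgebras of such an $\N$ again have degree at most $n$. We regard elements of $\N$ as continuous matrix valued functions on the spectrum of the centre $\Z$. Let $\Tr:\N\to\Z$ be the pointwise unnormalized trace, and let
\[
\hs{x}=\Tr(x^*x)^{1/2}\in\Z
\]
be the pointwise Hilbert--Schmidt norm. Then $x^*x\leq\hs{x}^2$ and $xx^*\leq\hs{x}^2$, while $\tau(\hs{x}^2)\leq n\tau(x^*x)$ for every trace $\tau$. We shall use Khintchine's inequalities pointwise, in the following form: if $\sum_j\hs{x_j}^2\leq c$ for a constant $c$, and $x=\sum_j\epsilon_jx_j$, then
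\begin{equation}\label{eq:khintchine}
\Ex\hs{x}^4\leq3c^2,\qquad \Ex\exp\hs{x}\leq C(c).
\end{equation}

\section{Continuity of factorization}\label{sec:continuity}

In this section $\N$ has degree at most $n$ and separable predual, and $\M$ is a weak$^*$ closed subalgebra with factorization. Let $\D=\M\cap\M^*$, and let $\U$ be the unitary group of $\D$. A unitary in $\M^{-1}$ belongs to $\U$. So $S\in\M^{-1}$ is determined by $S^*S$ up to a left factor from $\U$.

Fix a faithful normal tracial state $\tau$, with norms $\|\cdot\|_p$, and let $E$ be the $\tau$-preserving expectation onto $\D$. Define a pseudometric on $\N$, and a family of subsets, by
\[
d(x,y)=\inf_{u\in\U}\|ux-y\|_2,\qquad
G_C=\{S\in\M^{-1};\ \|S\|\leq C,\ \|S^{-1}\|\leq C\}\quad(C\geq1).
\]
Since $\M$ is weak$^*$ closed, $(G_C,\|\cdot\|_2)$ is a complete separable metric space. It follows that $G_C$ is $d$-complete: pass to a rapidly Cauchy subsequence, and multiply its terms by suitable elements of $\U$.

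\begin{lemma}\label{lem:baire}
Let $S_k\in G_C$, and let $z_k\in\Z$ be mutually orthogonal projections with $\sum_k\|(S_k^*S_k-1)(1-z_k)\|<\infty$. Then $d(S_k,1)\to0$.
\end{lemma}

\begin{proof}
For a finite set $F=\{k_1<\dots<k_r\}$ put $T_F=S_{k_r}\cdots S_{k_1}$, with $T_\emptyset=1$. On each $z_k$ all factors but one are unitary up to summable errors, and on $1-\sum_kz_k$ all of them are. So there is $C_1$ with $T_F\in G_{C_1}$ for all $F$. If $k>\max F$, then
\[
T_{F\cup\{k\}}^*T_{F\cup\{k\}}-T_F^*T_F=T_F^*(S_k^*S_k-1)T_F,
\]
and $\sum_k\|S_k^*S_k-1\|_1<\infty$. Hence the limit
\[
D_A=\lim_kT_{A\cap[1,k]}^*T_{A\cap[1,k]}
\]
exists in $L^2(\tau)$, uniformly in $A\subseteq\Nat$. It depends continuously on $A\in2^{\Nat}$, and $D_A\to1$ as $\min A\to\infty$. For infinite $A$ choose $T_A\in G_{C_1}$ with $T_A^*T_A=D_A$. If $\max F<\min A$, then $D_{F\cup A}=T_F^*D_AT_F$, and so
\begin{equation}\label{eq:product}
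T_{F\cup A}\in\U\,T_AT_F.
\end{equation}

Let $(W_j)$ be dense in $G_{C_1}$, and fix $l\in\Nat$. The sets
\[
\{A;\ T^*T=D_A\text{ and }\|T-W_j\|_2\leq2^{-l}\text{ for some }T\in G_{C_1}\}
\]
cover $2^{\Nat}$. They are analytic, so they have the Baire property \cite{Ke}. Hence one of them is comeagre in a cylinder $\{A;\ A\cap[1,m_l]=F\}$. Put $R_l=W_jT_F^{-1}$ for this $j$ and $F$. By \eqref{eq:product},
\begin{equation}\label{eq:generic}
d(T_A,R_l)\leq C_12^{-l}\quad\text{for comeagre many }A\subseteq(m_l,\infty).
\end{equation}
This stays true if $m_l$ is increased, so we may assume $m_l\uparrow\infty$. Choose $A_i\subseteq(m_i,\infty)$ satisfying the inequality in \eqref{eq:generic} for all $l\leq i$. Then $(T_{A_i})$ is $d$-Cauchy. Its limit in $G_{C_1}$ is unitary, because $D_{A_i}\to1$, and so it lies in $\U$. Therefore $d(R_l,1)\leq C_12^{-l}$ for all $l$.

Now let $k>m_l$. There is $A\subseteq(k,\infty)$ such that both $A$ and $\{k\}\cup A$ satisfy the inequality in \eqref{eq:generic}. By \eqref{eq:product}, both $T_A$ and $T_AS_k$ are within $d$-distance $2C_12^{-l}$ of $1$. Hence $d(S_k,1)\leq2(C+1)C_12^{-l}$.
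\end{proof}

\begin{proposition}\label{prop:continuity}
If $S_k\in G_C$ and $\|S_k^*S_k-1\|_2\to0$, then $d(S_k,1)\to0$.
\end{proposition}

\begin{proof}
For $S\in G_C$ and a projection $q\in\Z$, choose $S[q]\in G_C$ with $S[q]^*S[q]=qS^*S+1-q$. We first show that $q_j\uparrow1$ implies $d(S[q_j],S)\to0$. For $j<l$, the element $S[q_l]S[q_j]^{-1}$ lies in $G_{C^2}$ and is unitary outside $q_l-q_j$. Lemma \ref{lem:baire}, applied along disjoint blocks of indices, shows that $(S[q_j])$ is $d$-Cauchy. Its limit $T$ satisfies $T^*T=S^*S$, so $d(T,S)=0$.

Suppose now that $d(S_k,1)>\eta>0$ along a subsequence. By Chebyshev's inequality for $\hs{S_k^*S_k-1}$, we may pass to a further subsequence and find projections $p_k\downarrow0$ in $\Z$ with $\|(S_k^*S_k-1)(1-p_k)\|\leq2^{-k}$. By the first paragraph we can choose $k_1<k_2<\cdots$ inductively so that $S_i'=S_{k_i}[1-p_{k_{i+1}}]$ satisfies $d(S_i',1)>\eta$. This contradicts Lemma \ref{lem:baire} with $z_i=p_{k_i}-p_{k_{i+1}}$.
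\end{proof}

\begin{corollary}\label{cor:dense}
The space $\M+\M^*$ is weak$^*$ dense in $\N$.
\end{corollary}

\begin{proof}
Let $x=x^*\in\N$. For large $k$ write $1+x/k=S_k^*S_k$ with $S_k\in\M^{-1}$. By Proposition \ref{prop:continuity} we can arrange that $\|S_k-1\|_2\to0$. Then $k(S_k^*-S_k^{-1})=xS_k^{-1}\to x$.
\end{proof}

We need continuity for certain unbounded sequences as well. It comes from the following theorem. Maurey \cite{Ma} proved that the operator $J$ below is bounded into $L^2(w\,dP)$ for some $w$; see also \cite[Section 4.1]{Bi}. The functional $\rho$ is then supplied by the little Grothendieck theorem \cite{Pi}.

\begin{theorem}[Maurey]\label{thm:maurey}
Let $K$ be a compact space and $P$ a probability measure. Let $J:C(K,\R)\to L^0(P)$ be linear and continuous for convergence in probability. Then there are a measurable function $w>0$ and a positive functional $\rho$ on $C(K)$ such that $\int|Ju|^2w\,dP\leq\rho(u^2)$ for all $u$.
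\end{theorem}

For self-adjoint $u\in\Z$, factorization of $e^{2u}$ gives a unitary $U_u\in\N$ with $e^uU_u\in\M^{-1}$. It is unique up to a left factor from $\U$, and $U_uU_v^*\in\U\,U_{u-v}$.

\begin{proposition}\label{prop:cutoff}
The trace $\tau$ can be chosen so that $d(U_{u_k},1)\to0$ for every sequence of self-adjoint $u_k\in\Z$ with $\|u_k\|_2\to0$.
\end{proposition}

\begin{proof}
Start with any $\tau$, and put $\psi(u)=\|E(U_u)\|_2^2$. Polar decomposition of $E(U_u)$ in the finite algebra $\D$ gives $d(U_u,1)^2\leq2-2\psi(u)$. By Proposition \ref{prop:continuity},
\begin{equation}\label{eq:psi}
\psi(u_k)\to1\quad\text{if }\sup_k\|u_k\|<\infty\text{ and }\|u_k\|_2\to0.
\end{equation}
The form $\langle x\otimes y,x'\otimes y'\rangle=\tau(y^*E(x^*x')y')$ on $\N\otimes\N$ is positive, and
\[
\langle U_u^*\otimes U_u,\ U_v^*\otimes U_v\rangle=\|E(U_uU_v^*)\|_2^2=\psi(u-v).
\]
So $\psi$ is positive definite on the additive group $\Z_{sa}$. Its cyclic unitary representation $\gamma$ generates an abelian von Neumann algebra $L^\infty(P)$, with $\psi(u)=\int\gamma(u)\,dP$. By \eqref{eq:psi} and Stone's theorem, $\gamma(tu)=\exp(itJu)$ for a linear map $J:\Z_{sa}\to L^0(P)$. Since $t\mapsto\psi(tu)$ is the characteristic function of $Ju$, we have $Ju_k\to0$ in probability for every sequence as in \eqref{eq:psi}.

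Take $w$ and $\rho$ from Theorem \ref{thm:maurey}. There are projections $q_k\uparrow1$ in $\Z$ on which the singular part of $\rho$ vanishes. As $J(uq_k)\to Ju$ in probability, Fatou's lemma allows us to replace $\rho$ by its normal part. Let $\tau'$ be a faithful normal tracial state on $\N$ whose restriction to $\Z$ dominates a positive multiple of $\rho$. If $\tau'(u_k^2)\to0$, then $Ju_k\to0$ in probability, so $\psi(u_k)\to1$ and $d(U_{u_k},1)\to0$. The $2$-norms of $\tau$ and $\tau'$ are uniformly equivalent on bounded sets, so $\tau'$ has the required property.
\end{proof}

From now on $\tau$ is such a trace, and $E$ is the corresponding expectation.

\begin{lemma}\label{lem:almostreal}
Let $h_k\in\M$ satisfy $\sup_k\|h_k\|_4<\infty$ and $\|h_k-h_k^*\|_2\to0$. Then $\|h_k-E(h_k)\|_2\to0$.
\end{lemma}

\begin{proof}
Write $h_k=x_k+iy_k$ with $x_k,y_k$ self-adjoint. For $t>0$, Taylor's formula gives
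\[
\|x_k-E(x_k)\|_2\leq t^{-1}\|e^{itx_k}-E(e^{itx_k})\|_2+t\|x_k\|_4^2.
\]
So it suffices to show, for fixed $t$, that the $\|\cdot\|_2$-distance from $e^{itx_k}$ to $\D$ tends to $0$. Put $u_k=t\hs{y_k}$, so that $\|u_k\|_2\to0$. In the pointwise operator norm,
\begin{equation}\label{eq:exp}
\|e^{\pm ith_k}\|\leq e^{u_k},\qquad\|e^{\pm ith_k}-e^{\pm itx_k}\|\leq u_ke^{u_k}.
\end{equation}
If $(h_k)$ is bounded in norm, Proposition \ref{prop:continuity} applies to $e^{ith_k}$. This proves the lemma for bounded sequences.

In general, Proposition \ref{prop:cutoff} gives unitaries $W_k$ with $c_k=e^{-u_k}W_k\in\M$ and $\|W_k-1\|_2\to0$. By \eqref{eq:exp}, the elements $f_k^\pm=c_ke^{\pm ith_k}$ are contractions in $\M$, and $\|f_k^\pm-e^{\pm itx_k}\|_2\to0$. The bounded case applies to $f_k^++f_k^-$ and to $i(f_k^+-f_k^-)$. So the distance from $f_k^+$, and hence from $e^{itx_k}$, to $\D$ tends to $0$.
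\end{proof}

The next proposition is the form in which continuity will be used. The point is that $\eta$ does not depend on the length of the families.

\begin{proposition}\label{prop:gap}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $(a_j)$ and $(b_j)$ are finite families in $\M$ with
\[
\sum_ja_j^*a_j\leq1,\qquad\sum_jb_jb_j^*\leq1,\qquad\sum_j\|a_j-b_j^*\|_2^2\leq\eta,
\]
then $\sum_j\|a_j-E(a_j)\|_2^2\leq\varepsilon$.
\end{proposition}

\begin{proof}
Let $h=\sum_j\epsilon_j(a_j+b_j)$. Then $\Ex\|h-h^*\|_2^2\leq4\eta$. Since $\sum_j\hs{a_j+b_j}^2\leq4n$, \eqref{eq:khintchine} gives $\Ex\|h\|_4^4\leq48n^2$. By Lemma \ref{lem:almostreal}, for every $K$ there is $\gamma>0$ such that $\|h\|_4\leq K$ and $\|h-h^*\|_2\leq\gamma$ imply $\|h-E(h)\|_2^2\leq\varepsilon/2$. Chebyshev's inequality and the Cauchy--Schwarz inequality now give
\[
\sum_j\|(1-E)(a_j+b_j)\|_2^2=\Ex\|h-E(h)\|_2^2
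\leq\frac\varepsilon2+(48n^2)^{1/2}\Big(\frac{48n^2}{K^4}+\frac{4\eta}{\gamma^2}\Big)^{1/2}.
\]
This is at most $\varepsilon$ if we take $K$ large and then $\eta$ small. The same argument applies to $i(a_j-b_j)$, and the parallelogram law finishes the proof.
\end{proof}

\section{An Adamyan--Arov--Krein type theorem}\label{sec:aak}

In this section $\N$ has degree at most $n$, $\M$ is any subalgebra with factorization, and $\nu$ is a state on $\N$, not necessarily normal. The \emph{rank} of a linear functional $\chi$ on $\M$ is the rank of the Hankel form $(b,a)\mapsto\chi(ba)$. For example, a functional of rank one with $\chi(1)=1$ is multiplicative.

\begin{theorem}\label{thm:aak}
Let $\mathcal L\subseteq\M$ be a linear subspace of codimension at most $m$, and let $s\geq0$. Suppose that
\[
\re\nu\Big(\sum_jb_ja_j\Big)\leq s
\]
for all finite families $a_j\in\mathcal L$ and $b_j\in\M$ with $\sum_ja_j^*a_j\leq1$ and $\sum_jb_jb_j^*\leq1$. Then there is a functional $\chi$ on $\M$ of rank at most $m$ with $\|\nu|_\M-\chi\|\leq s$.
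\end{theorem}

The proof occupies the rest of the section. Let $\V=\M\oplus\M^*$. A pair $\sigma=(\sigma_1,\sigma_2)$ of positive functionals on $\N$ has \emph{mass} $\sigma_1(1)+\sigma_2(1)$. For $v=(x,y)$ and $v'=(x',y')$ in $\V$, put
\[
Q_\sigma(v',v)=\sigma_1(x'^*x)+\sigma_2(y'^*y)-\nu(y'^*x)-\nu(x'^*y).
\]
This is a hermitian form, and we write $Q_\sigma(v)=Q_\sigma(v,v)$. Its \emph{index} is the largest dimension of a negative definite subspace. Call a finite family $(x_j,y_j)$ in $\V$ \emph{contractive} if $\sum_jx_j^*x_j\leq1$ and $\sum_jy_j^*y_j\leq1$.

\begin{lemma}\label{lem:extremal}
There are a pair $\sigma$ of mass at most $2s$ and vectors $e_1,\dots,e_{m'}\in\V$, with $m'\leq m$, such that $Q=Q_\sigma$ has the following properties.
\begin{enumerate}
\item For all $v\in\V$,
\begin{equation}\label{eq:positive}
Q^+(v):=Q(v)+\sum_i|Q(e_i,v)|^2\geq0.
\end{equation}
\item For each $k\in\Nat$ there is a contractive family $v_{k,j}=(x_{k,j},y_{k,j})$, $Q$-orthogonal to all $e_i$, such that as $k\to\infty$,
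\[
\sum_jQ(v_{k,j})\to0,\qquad\sigma_1(1-X_k)\to0,\qquad\sigma_2(1-Y_k)\to0.
\]
Here $X_k=\sum_jx_{k,j}^*x_{k,j}$ and $Y_k=\sum_jy_{k,j}^*y_{k,j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a linear subspace $\W\subseteq\V$, let $s(\W)$ be the supremum of $\re\nu(\sum_jy_j^*x_j)$ over contractive families in $\W$. We claim that $2s(\W)$ is the least mass of a pair $\sigma$ with $Q_\sigma\geq0$ on $\W$. Such a pair clearly has mass at least $2s(\W)$. Conversely, for finite families in $\W$ consider the functions
\[
\theta\longmapsto2s(\W)\,\theta\Big(\sum_jx_j^*x_j\oplus\sum_jy_j^*y_j\Big)-2\re\nu\Big(\sum_jy_j^*x_j\Big)
\]
on the state space of $\N\oplus\N$. They form a convex cone of continuous affine functions, each with nonnegative maximum. By the minimax theorem they are all nonnegative at some state $\theta$. Then $\sigma=2s(\W)\theta$ proves the claim.

Taking $\W=\mathcal L\oplus\M^*$, we find a pair of mass at most $2s$ whose form has index at most $m$. The set of all such pairs is weak$^*$ compact. Let $\sigma$ be one of least mass. Choose a basis $e_1,\dots,e_{m'}$ of a maximal negative definite subspace with $Q(e_i,e_j)=-\delta_{ij}$. Then $Q\geq0$ on the $Q$-orthogonal complement $\W$ of this subspace, which gives (1).

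Any form that is nonnegative on $\W$ has index at most $m$. By minimality, the mass of $\sigma$ is therefore $2s(\W)$. For a contractive family in $\W$, with sums $X$ and $Y$ as in (2), we thus have
\[
\sum_jQ(v_j)+\sigma_1(1-X)+\sigma_2(1-Y)=2s(\W)-2\re\nu\Big(\sum_jy_j^*x_j\Big).
\]
All three terms on the left are nonnegative, and the right side can be made arbitrarily small. This gives (2).
\end{proof}

We now pass to sequences, so that the approximate null vectors in (2) become exact. Let $\rho=\sigma_1+\sigma_2+\nu$. Let $\mathcal E$ be the $*$-algebra of sequences $(x_k)$ in $\N$ with $\sup_k\rho(\hs{x_k}^p)<\infty$ for every $p\in\Nat$. It contains $\tN=\ell^\infty(\Nat,\N)$, which has degree at most $n$. The bounded sequences in $\M$ form an algebra $\widetilde\M$ with factorization in $\tN$. Extend $\sigma_1,\sigma_2,\nu$ to $\mathcal E$ by taking limits along a fixed free ultrafilter.

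For $i=1,2$, let $L_i$ be the Hilbert space obtained from $\mathcal E$ and $\sigma_i$, and write $x\xi_i$ for the class of $x$. The algebra $\tN$ acts on $L_i$ by left multiplication. Multiplying $x\in\mathcal E$ by the central projections $1_{\{\hs{x_k}\leq\Lambda\}}$ and letting $\Lambda\to\infty$, we see that
\begin{equation}\label{eq:truncate}
xx'\xi_i\in[\tN x'\xi_i]\qquad(x,x'\in\mathcal E).
\end{equation}
In particular $L_i$ is the GNS space of $\sigma_i$ on $\tN$, with cyclic vector $\xi_i$.

Let $\tV$ be the space of pairs $(x,y)\in\mathcal E\oplus\mathcal E$ with $(x_k,y_k)\in\V$ for all $k$. The form $Q$ extends to $\tV$ and still satisfies \eqref{eq:positive}. So it has index at most $m$. Call $v\in\tV$ \emph{null} if $Q(v',v)=0$ for all $v'\in\tV$. Thus $(x,y)$ is null exactly when
\begin{equation}\label{eq:null}
\sigma_1(x'^*x)=\nu(x'^*y),\qquad\sigma_2(y'^*y)=\nu(y'^*x)\qquad\text{for all }(x',y')\in\tV.
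\end{equation}

\begin{lemma}\label{lem:unitary}
There is a unitary $g:L_1\to L_2$ that intertwines the actions of $\tN$ and satisfies $gx\xi_1=y\xi_2$ for every null pair $(x,y)$. The vectors $y\xi_2$ coming from null pairs form a cyclic set for $\tN$ in $L_2$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be null and let $D\in\tN$ be self-adjoint. For small real $t$, write $1+tD=S^*S$ with $S\in\widetilde\M^{-1}$, and put $v_t=(Sx,S^{-*}y)\in\tV$. Then
\[
Q(v_t)=t\big(\sigma_1(x^*Dx)-\sigma_2(y^*Dy)\big)+O(t^2).
\]
For $v'=(x',y')\in\V$, apply \eqref{eq:null} to $(S^{-1}x',S^*y')$. This gives
\[
Q(v',v_t)=\sigma_1\big(x'^*(S-S^{-*})x\big)-\sigma_2\big(y'^*(S-S^{-*})y\big),
\]
which is $O(t)$ because $S-S^{-*}=tS^{-*}D$. By \eqref{eq:positive}, $Q(v_t)\geq-O(t^2)$ for both signs of $t$. Hence $\sigma_1(x^*Dx)=\sigma_2(y^*Dy)$. The null pairs form a linear space. By polarization, $Dx\xi_1\mapsto Dy\xi_2$ therefore extends to an isometric module map between the submodules that they generate in $L_1$ and $L_2$.

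It remains to show that these submodules contain $\xi_1$ and $\xi_2$. Fix $l\in\Nat$. For each $k$, let $v_k^i=(x_k^i,y_k^i)$, $1\leq i\leq l$, be independent copies of $\sum_j\epsilon_jv_{k,j}$. Put
\[
X_k'=\frac1l\sum_i(x_k^i)^*x_k^i,\qquad Y_k'=\frac1l\sum_i(y_k^i)^*y_k^i.
\]
Then $\Ex X_k'=X_k$. Since $\sum_j\hs{x_{k,j}}^2\leq n$, \eqref{eq:khintchine} gives $\Ex\hs{X_k'-X_k}^2\leq3n^2/l$, and likewise for $Y_k'$. So, by \eqref{eq:khintchine} and Markov's inequality, the signs can be chosen so that
\begin{gather*}
\sum_iQ(v_k^i)\leq4l\sum_jQ(v_{k,j}),\qquad
\sum_i\rho\big(\exp\hs{x_k^i}+\exp\hs{y_k^i}\big)\leq C'l,\\
\sigma_1(|X_k'-X_k|^2)+\sigma_2(|Y_k'-Y_k|^2)\leq C'/l,
\end{gather*}
with $C'$ independent of $k$ and $l$. The second estimate shows that $v^i=(v_k^i)_k$ belongs to $\tV$. Each $v_k^i$ is $Q$-orthogonal to $e_1,\dots,e_{m'}$. So the first estimate and the Cauchy--Schwarz inequality for $Q^+$ show that $v^i$ is null. Finally $X\xi_1=\xi_1$ for $X=(X_k)$, by Lemma \ref{lem:extremal}(2). Hence the third estimate gives
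\[
\Big\|\xi_1-\frac1l\sum_i(x^i)^*x^i\xi_1\Big\|^2\leq C'/l,
\]
and similarly for $\xi_2$. Now use \eqref{eq:truncate} and let $l\to\infty$.
\end{proof}

For $v=(x,y)$ and $v'=(x',y')$ in $\tV$, define
\[
\partial(v)=gx\xi_1-y\xi_2\in L_2,\qquad\beta(v',v)=\nu(y'^*x)-\langle y'\xi_2,gx\xi_1\rangle.
\]
Then
\begin{equation}\label{eq:split}
Q(v',v)=\langle\partial(v'),\partial(v)\rangle-\beta(v',v)-\overline{\beta(v,v')}.
\end{equation}
By \eqref{eq:null}, $\beta(v',v)=0$ if either argument is null. Also $\beta$ is unchanged when the substitution $(x,y)\mapsto(Sx,S^{-*}y)$, with $S\in\widetilde\M^{-1}$, is made in both arguments. These two facts allow us to remove the first term in \eqref{eq:split}.

\begin{lemma}\label{lem:remove}
Let $v_0,\dots,v_m\in\tV$ and $\varepsilon>0$. There are $v_0',\dots,v_m'\in\tV$ with $\beta(v_i',v_j')=\beta(v_i,v_j)$ for all $i,j$, and $\sum_j\|\partial(v_j')\|^2<\varepsilon$.
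\end{lemma}

\begin{proof}
We first describe a move that preserves the matrix of $\beta$. Let $(x,y)$ be null and put $\zeta=y\xi_2$. Let $D\in\tN$ be self-adjoint, and let $\alpha_0,\dots,\alpha_m\in\C$. For small $t>0$, write $1+tD=S^*S$ with $S\in\widetilde\M^{-1}$, and replace $v_j=(x_j,y_j)$ by
\[
v_j^t=\big(S(x_j+t^{-1}\alpha_jx),\ S^{-*}(y_j+t^{-1}\alpha_jy)\big).
\]
The matrix of $\beta$ does not change, while
\begin{equation}\label{eq:move}
\partial(v_j^t)=S^{-*}\big(\partial(v_j)+\alpha_jD\zeta+tDgx_j\xi_1\big).
\end{equation}
As $t\to0$ the last term tends to $0$, and $S^{-*}$ is within $O(t)$ of a unitary in $\tN$.

Next we realize $L_2$ concretely. Let $\Omega$ be the spectrum of the centre of $\tN$. We have $\sigma_2=\int_\Omega\Tr(h\,\cdot)\,d\lambda$ for a finite measure $\lambda$ and a positive Borel matrix function $h$. Let $p$ be the pointwise support projection of $h$. Then $L_2$ is the space of matrix functions $\eta=\eta p$ with $\int\hs{\eta}^2d\lambda<\infty$, and $\xi_2=h^{1/2}$. By Lemma \ref{lem:unitary} there is a cyclic sequence $\zeta_1,\zeta_2,\dots$ in $L_2$ that comes from null pairs. Almost everywhere, the right supports of the matrices $\zeta_i$ span $p$. So, with the convention $0/0=0$, the sets
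\[
\Omega_l=\Big\{\sum_{i\leq l}\frac{\zeta_i^*\zeta_i}{\hs{\zeta_i}^2}\geq\frac pl\Big\}
\]
increase to a set of full measure. Fix $l$ such that
\begin{equation}\label{eq:outside}
\sum_j\|1_{\Omega\setminus\Omega_l}\partial(v_j)\|^2<\varepsilon/2.
\end{equation}
Let $\delta$ be the infimum of $\sum_j\|1_{\Omega_l}\partial(v_j)\|^2$ over all tuples that satisfy \eqref{eq:outside} and have the given matrix of $\beta$. It suffices to show that $\delta=0$.

For matrices $\eta$ and $\zeta$, write $\eta\zeta^*=A+iB$ with $A,B$ self-adjoint. Expanding the squares gives
\[
\hs{\eta-\hs{\zeta}^{-2}A\zeta}^2\leq\hs{\eta}^2-\frac{\hs{A}^2}{\hs{\zeta}^2},\qquad
\hs{\eta-i\hs{\zeta}^{-2}B\zeta}^2\leq\hs{\eta}^2-\frac{\hs{B}^2}{\hs{\zeta}^2}.
\]
Moreover $\hs{A}^2+\hs{B}^2=\Tr(\eta\zeta^*\zeta\eta^*)$. Apply this to $\zeta_1,\dots,\zeta_l$, and integrate over $\Omega_l$. For every $\eta\in L_2$ we find an index $r\leq l$, a number $\alpha\in\{1,i\}$ and a self-adjoint Borel matrix function $D$, vanishing off $\Omega_l$, such that $D\zeta_r\in L_2$ and
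\[
\|1_{\Omega_l}(\eta+\alpha D\zeta_r)\|^2\leq\Big(1-\frac1{2l^2}\Big)\|1_{\Omega_l}\eta\|^2.
\]
By truncation and Lusin's theorem, $D\zeta_r$ is a limit of vectors $D'\zeta_r$ with $D'\in\tN$ self-adjoint.

Given any tuple in the definition of $\delta$, take for $\eta$ the vector $\partial(v_j)$ with the largest norm on $\Omega_l$. Make the move with $D'$ and $\zeta_r$, with $\alpha_j=\alpha$ and the other coefficients zero. Unitaries in $\tN$ preserve $\hs{\cdot}$ pointwise. So, by \eqref{eq:move}, the strict inequality \eqref{eq:outside} survives if $D'\zeta_r$ is close to $D\zeta_r$ and $t$ is small. Passing to the limit, we obtain
\[
\delta\leq\Big(1-\frac1{2l^2(m+1)}\Big)\delta.
\]
Hence $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aak}]
For $a\in\M$, regarded as a constant sequence, put
\[
\chi(a)=\nu(a)-\langle\xi_2,ag\xi_1\rangle.
\]
Then $\|\nu|_\M-\chi\|\leq(\sigma_1(1)\sigma_2(1))^{1/2}\leq s$. Suppose that $\chi$ has rank greater than $m$. Then there are $a_j,b_j\in\M$, $0\leq j\leq m$, with $\chi(b_ia_j)=\delta_{ij}$. The pairs $v_j=(a_j,b_j^*)$ satisfy $\beta(v_i,v_j)=\delta_{ij}$. Take $v_j'$ from Lemma \ref{lem:remove} with $\varepsilon=1$. By \eqref{eq:split}, the $(m+1)\times(m+1)$ matrix $[Q(v_i',v_j')]$ is at most $-1$. This is impossible, since $Q$ has index at most $m$.
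\end{proof}

\section{Algebras with factorization}\label{sec:subdiagonal}

We can now combine the two preceding sections.

\begin{theorem}\label{thm:subdiagonal}
Let $\N$ be a von Neumann algebra with separable predual and degree at most $n$. A weak$^*$ closed subalgebra $\M$ has factorization in $\N$ if and only if it is a maximal subdiagonal algebra.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{thm:jisaito}. Assume that $\M$ has factorization, and keep the notation of Section \ref{sec:continuity}. By Corollary \ref{cor:dense}, $\M+\M^*$ is weak$^*$ dense in $\N$. We construct the expectation in several steps.

\smallskip
\emph{Step 1: a pointwise gap.} Let $z$ be a nonzero central projection of $\D$ with $\D z=C(Y,M_m)$, where $Y$ is extremally disconnected. We identify clopen subsets of $Y$ with central projections of $\D z$, and let $e\in\D z$ be the constant matrix unit $e_{11}$. For $y\in Y$ and $x\in\N$, let $E_y(x)\in M_m$ be the value of $E(x)z$ at $y$. Put
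\[
\nu_y(x)=E_y(x)_{11},\qquad\mathcal L_y=\{a\in\M;\ E_y(a)e_{11}=0\}.
\]
Then $\nu_y$ is a state on $\N$, and $\mathcal L_y$ has codimension at most $m$. We claim that there is $s<1$ such that the hypothesis of Theorem \ref{thm:aak} holds for $\nu_y$, $\mathcal L_y$ and $s$ at every point $y$ of some nonempty clopen set.

Suppose not, and let $0<\eta<1$. Then the hypothesis fails with $s=1-\eta$ on a dense subset of $Y$. By continuity, each point of this subset has a clopen neighbourhood on which a single pair of families, with $\sum_ja_j^*a_j\leq1$ and $\sum_jb_jb_j^*\leq1$, satisfies
\[
\re\nu_y\Big(\sum_jb_ja_j\Big)>1-\eta,\qquad\sum_j\|E_y(a_j)e_{11}\|^2<\eta.
\]
Choose finitely many disjoint clopen sets $z_i$ of this kind, with families $a_j^i,b_j^i$, such that $\sum_i\tau(ez_i)\geq(1-\eta)\tau(e)$. Put $A_{ij}=a_j^iez_i$ and $B_{ij}=ez_ib_j^i$. These lie in $\M$, and
\begin{gather*}
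\sum A_{ij}^*A_{ij}\leq e,\qquad\sum B_{ij}B_{ij}^*\leq e,\\
\re\sum\tau(B_{ij}A_{ij})\geq(1-\eta)^2\tau(e),\qquad\sum\|E(A_{ij})\|_2^2\leq\eta\,\tau(e).
\end{gather*}
It follows that $\sum\|A_{ij}-B_{ij}^*\|_2^2\leq4\eta$. By the Cauchy--Schwarz inequality,
\[
\sum\|A_{ij}-E(A_{ij})\|_2^2\geq\big((1-\eta)^4-\eta\big)\tau(e).
\]
For small $\eta$ this contradicts Proposition \ref{prop:gap}, and the claim is proved.

Since $\D$ has degree at most $n$, a maximality argument now gives central projections $z_\alpha$ of $\D$ with sum $1$, such that $\D z_\alpha=C(Y_\alpha,M_{m_\alpha})$ and the hypothesis holds on all of $Y_\alpha$ with some $s_\alpha<1$.

\smallskip
\emph{Step 2: a multiplicative expectation.} Fix $\alpha$, write $Y,m,s$ for $Y_\alpha,m_\alpha,s_\alpha$, and let $y\in Y$. Theorem \ref{thm:aak} gives $\chi$ of rank at most $m$ with $\|\nu_y|_\M-\chi\|\leq s$. By the Hahn--Banach theorem, $\chi=\langle\xi',\theta(\cdot)\xi\rangle$ for a representation $\theta$ of $\N$ and vectors $\xi,\xi'$ of norm at most $\sqrt2$. The subspaces
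\[
H_1=[\theta(\M)\xi],\qquad H_0=H_1\cap[\theta(\M)^*\xi']^\perp
\]
are invariant under $\theta(\M)$, and the dimension of $H_1\ominus H_0$ is the rank of $\chi$. The compression $\Psi$ of $\theta$ to $H_1\ominus H_0$ is UCP and multiplicative on $\M$. After projecting $\xi$ and $\xi'$ onto this space, we have $\chi=\langle\xi',\Psi(\cdot)\xi\rangle$ on $\M$. Thus
\begin{equation}\label{eq:close}
|\nu_y(a)-\langle\xi',\Psi(a)\xi\rangle|\leq s\|a\|\qquad(a\in\M).
\end{equation}
The restriction of $\Psi$ to $\D$ is a representation of dimension at most $m$. By \eqref{eq:close}, it does not vanish on any clopen neighbourhood of $y$. So it contains evaluation at $y$, which has dimension $m$. We may therefore assume that $\Psi$ takes values in $M_m$ and that $\Psi|_\D$ is evaluation at $y$.

The quadruples $(y,\Psi,\xi,\xi')$ with all these properties form a compact space, with pointwise convergence for $\Psi$. We have shown that it projects onto $Y$. By Gleason's theorem \cite{Gl}, a continuous surjection from a compact Hausdorff space onto an extremally disconnected one has a continuous section. The section gives a UCP map $\N\to C(Y,M_m)=\D z_\alpha$. The direct sum of these maps over $\alpha$ is a conditional expectation $\Phi:\N\to\D$ that is multiplicative on $\M$. By \eqref{eq:close},
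\begin{equation}\label{eq:domination}
|\nu_y(a)|\leq s_\alpha+2\|\Phi(a)(y)\|\qquad(y\in Y_\alpha,\ a\in\M,\ \|a\|\leq1).
\end{equation}

\smallskip
\emph{Step 3: $\Phi$ is normal.} Let $x_k\downarrow0$ be a sequence of positive contractions in $\N$. Then $x_k\leq u_k:=\min(\Tr x_k,1)\in\Z$ and $u_k\downarrow0$. Each $\Phi(u_k)$ is central in $\D$. As $\N$ is $\sigma$-finite, it suffices to show that $w=\inf_k\Phi(u_k)$ is zero.

By Proposition \ref{prop:continuity} there are $f_k\in\M$ with $f_k^*f_k=e^{-2u_k}$ and $\|f_k-1\|_2\to0$. The Schwarz inequality gives
\[
\Phi(f_k)^*\Phi(f_k)\leq\Phi(e^{-2u_k})\leq\Phi(1-u_k/2)\leq1-w/2.
\]
Since $\Phi(f_k^l)=\Phi(f_k)^l$, \eqref{eq:domination} shows that $|\nu_y(f_k^l)|\leq s_\alpha+2(1-w(y)/2)^{l/2}$ on $Y_\alpha$. For fixed $l$ we have $\|E(f_k^l)-1\|_2\to0$ as $k\to\infty$. Hence
\[
1\leq s_\alpha+2(1-w/2)^{l/2}\quad\text{on }Y_\alpha
\]
for every $l$. As $s_\alpha<1$, this forces $w=0$.

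\smallskip
\emph{Step 4: $\Phi$ is faithful.} Let $p$ be the support of $\tau\circ\Phi$ and put $q=1-p$, so that $\Phi(q)=0$. Write $p+q/4=S^*S$ with $S\in\M^{-1}$. Then $\Phi(S^*S)=\Phi(S^{-1}S^{-*})=1$. So $\Phi(S)$ and its inverse $\Phi(S^{-1})$ are contractions, and $\Phi(S)\in\U$. We may thus assume that $\Phi(S)=1$. Then $\Phi((S-1)^*(S-1))=0$, so $Sp=p$ and $S^*p=S^*Sp=p$. Hence $S$ commutes with $p$, and $\|Sq\|\leq1/2$. It follows that $p=\lim_lS^l\in\M$. Therefore $q\in\D$ and $q=\Phi(q)=0$.

\smallskip
\emph{Step 5: maximality.} Let $\M_1\supseteq\M$ be a norm closed algebra on which $\Phi$ is multiplicative, and let $T\in\M_1^{-1}$. By factorization, $T=US$ with $S\in\M^{-1}$ and $U$ unitary. Both $U$ and $U^*$ lie in $\M_1$, so $\Phi(U)$ is unitary and $\Phi(|U-\Phi(U)|^2)=0$. Thus $U\in\D$ and $T\in\M$. Since $\M_1^{-1}$ spans $\M_1$, we get $\M_1=\M$.
\end{proof}

A \emph{weak$^*$ Dirichlet algebra} \cite{SrWa} is a subalgebra $\M$ of $L^\infty(m)$, for a probability measure $m$, such that $m$ is multiplicative on $\M$ and $\M+\M^*$ is weak$^*$ dense. The commutative case of the theorem contains the following statement.

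\begin{corollary}\label{cor:dirichlet}
Let $\mu$ be a probability measure on a standard Borel space. Let $\M\subseteq L^\infty(\mu)$ be a weak$^*$ closed algebra whose only real elements are the constants. If every bounded real function is $\log|f|$ for some $f\in\M^{-1}$, then $\M$ is a weak$^*$ Dirichlet algebra for some probability measure equivalent to $\mu$.
\end{corollary}

\section{The classification and examples}\label{sec:examples}

We return to UCP maps and state the main result.

\begin{theorem}\label{thm:main}
Let $\A$ be a unital $\cst$-algebra, and let $\phi\in\sha$ have bounded multiplicity and minimal Stinespring triple $(\pi,V,\hpi)$. The following are equivalent.
\begin{enumerate}
\item $\phi$ is $\cst$-extreme in $\sha$.
\item $\M_\phi$ is a maximal subdiagonal algebra of $\copa$.
\item $V\h$ is invariant under some maximal subdiagonal algebra of $\copa$.
\end{enumerate}
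\end{theorem}

\begin{proof}
Assume (1). By Theorem \ref{thm:criterion}, $\M_\phi$ has factorization. By Proposition \ref{prop:sufficient}, $\copa$ has separable predual. So Theorem \ref{thm:subdiagonal} gives (2). Clearly (2) implies (3). Finally, (3) implies (1) by Theorem \ref{thm:jisaito} and Proposition \ref{prop:sufficient}.
\end{proof}

For commutative $\A$, spectral multiplicity theory puts this in a concrete form. It describes the $\cst$-extreme positive operator valued measures, in the sense of \cite{BaBhKu}, whose Naimark dilation has bounded multiplicity.

\begin{corollary}
Let $X$ be a compact metric space. Up to unitary equivalence, the $\cst$-extreme UCP maps on $C(X)$ of bounded multiplicity are exactly the Toeplitz maps
\[
f\longmapsto P_HM_f|_H,\qquad H\subseteq L=\bigoplus_{r=1}^nL^2(\mu_r)\otimes\C^r.
\]
Here $M_f$ is multiplication by $f$, the $\mu_r$ are mutually singular finite measures on $X$, and $H$ is a subspace with $[C(X)H]=L$ that is invariant under a maximal subdiagonal algebra of $\bigoplus_{r=1}^nM_r(L^\infty(\mu_r))$.
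\end{corollary}

The next corollary shows how close the general multiplicity-free map is to the example of Farenick and Morenz.

\begin{corollary}
Let $\phi\in\sha$ be multiplicity-free with $\phi(\A)'=\C$. Then $\phi$ is $\cst$-extreme if and only if $\copa$ can be identified with an algebra $L^\infty(m)$ in such a way that $V\h$ is invariant under a weak$^*$ Dirichlet algebra in $L^\infty(m)$.
\end{corollary}

\begin{proof}
Here $\M_\phi\cap\M_\phi^*=\C$. So the expectation in Theorem \ref{thm:main}(2) is a faithful normal state $m$, and $\M_\phi$ is a weak$^*$ Dirichlet algebra. Conversely, the weak$^*$ closure of a weak$^*$ Dirichlet algebra has factorization \cite{HoRo,SrWa}, and Proposition \ref{prop:sufficient} applies.
\end{proof}

Subdiagonality passes to corners and to matrix algebras, which is not evident for factorization. This gives the following permanence property. For direct sums of pure maps it follows from \cite{BhKu}.

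\begin{corollary}
Let $\phi$ be a $\cst$-extreme map of bounded multiplicity. Then every nonzero direct summand of a finite direct sum $\phi\oplus\dots\oplus\phi$ is $\cst$-extreme.
\end{corollary}

\begin{proof}
By \cite{JOS,Xu}, a weak$^*$ closed subdiagonal algebra is maximal if and only if it is invariant under the modular group of a faithful normal state preserved by $\Phi$. We use the state $\tau\circ\Phi$, with $\tau$ a faithful normal tracial state. Its centralizer contains $\D=\M_\phi\cap\M_\phi^*$. It follows that $pM_l(\M_\phi)p$ is maximal subdiagonal in $pM_l(\copa)p$ for every nonzero projection $p\in M_l(\D)$.

A summand of the direct sum of $l$ copies of $\phi$ is given by a projection in $M_l(\phi(\A)')$, that is, by such a $p$. Its minimal Stinespring space is $p\hpi^l$, and the commutant there is $pM_l(\copa)p$. The subspace $p(V\h)^l$ is invariant under $pM_l(\M_\phi)p$, so Theorem \ref{thm:main} applies.
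\end{proof}

\begin{example}
Let $\Gamma$ be a countable abelian group with dual $K$, and let $P\subseteq\Gamma$ be nonempty. Let $\phi_P$ be the Wiener--Hopf map on $C(K)$, obtained by compressing multiplication operators on $L^2(K)=\ell^2(\Gamma)$ to $\ell^2(P)$. Then $\M_{\phi_P}$ consists of the functions in $L^\infty(K)$ with Fourier support in the semigroup
\[
\Sigma=\{\gamma\in\Gamma;\ \gamma+P\subseteq P\}.
\]
The space $\M_{\phi_P}+\M_{\phi_P}^*$ is weak$^*$ dense exactly when $\Sigma\cup(-\Sigma)=\Gamma$. In that case the Haar expectation onto the functions with Fourier support in $\Sigma\cap(-\Sigma)$ is multiplicative on $\M_{\phi_P}$, and maximality is automatic by \cite{Xu}. So $\phi_P$ is $\cst$-extreme if and only if the translates of $P$ form a nest. Every half-plane in $\mathbb Z^2$ qualifies, and the quadrant does not.
\end{example}

The following example shows that the expectation in Theorem \ref{thm:subdiagonal} need not preserve a trace. So the finite subdiagonal algebras of \cite{Ar67} do not suffice in that theorem.

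\begin{example}\label{ex:nontracial}
Let $\N=M_2(L^\infty[0,1])$. Parametrize the two halves of $\T$ by $\gamma_1(t)=e^{i\pi t}$ and $\gamma_2(t)=e^{i\pi(1+t^2)}$, and put
\[
\M=\left\{\begin{bmatrix}f\circ\gamma_1&x\\0&f\circ\gamma_2\end{bmatrix};\ f\in H^\infty(\T),\ x\in L^\infty[0,1]\right\}.
\]
This algebra is weak$^*$ closed and $\M\cap\M^*=\C$. It has factorization: take a Cholesky factor, and correct the phases of its diagonal by an outer function. A normal state that is multiplicative on $\M$ restricts to a Poisson measure $P_a$ on the diagonal matrices, which form a copy of $L^\infty(\T)$. Its two diagonal densities are then proportional to $P_a(\gamma_1(t))$ and $2tP_a(\gamma_2(t))$. These are never equal almost everywhere, so the state is not a trace.
\end{example}

\begin{example}\label{ex:infinite}
Theorem \ref{thm:main} fails as stated in infinite multiplicity. In \cite[Section 3]{BhKu} there is a direct sum $\phi$ of pure maps with $\copa\cong\B(\ell^2(\mathbb Q))$, for which $\M_\phi$ is the triangular algebra of the order of $\mathbb Q$. This atomic nest algebra is maximal subdiagonal \cite{Ar67}. But the completed nest is uncountable, so the algebra does not have factorization by Larson's theorem \cite{La}, and $\phi$ is not $\cst$-extreme.
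\end{example}

Proposition \ref{prop:sufficient} holds whenever $\copa$ is finite. Our proof of necessity uses the bound on the degree in Sections \ref{sec:continuity}, \ref{sec:aak} and \ref{sec:subdiagonal}, and it does not decide whether Theorem \ref{thm:main} holds in that generality.

\end{document}
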